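\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\om}{\omega}
\newcommand{\fp}{\C\langle\fz\rangle}
\newcommand{\fps}{\C\langle\!\langle\fz\rangle\!\rangle}
\newcommand{\Odr}{\mathscr{O}_d(r)}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\hn}[1]{\|#1\|_{\mathbb{H}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}

\title[Rings of non-commutative functions are semifirs]{A short proof that rings of non-commutative analytic functions are semifirs}
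\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augat, Martin and Shamovich proved that the power series in $d$ non-commuting variables with radius of convergence at least $r\in(0,+\infty]$ form a semi-free ideal ring. We give a short, self-contained proof for all $d$ and $r$. At each smaller radius, a Neumann series produces an idempotent matrix that captures the relations among a given finite set of functions. Polynomial corrections make these idempotents converge, and a linear differential equation conjugates the limit to a constant matrix. The same construction shows that finitely generated right ideals are closed.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns linear relations among analytic functions of several non-commuting variables. Such non-commutative (NC) functions go back to J. L. Taylor \cite{Taylor}, and those considered here are given by power series. Let $\fp$ and $\fps$ be the algebras of complex polynomials and formal power series in the non-commuting variables $\fz=(\fz_1,\dots,\fz_d)$, $d\in\N$. Following Popescu \cite{Pop-holo}, the \emph{radius of convergence} $R_f$ of $f=\sum_\om \hat f_\om\fz^\om$, where $\om$ runs over the words in the letters $1,\dots,d$, is defined by
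\[
\frac1{R_f}=\limsup_{\ell\to\infty}\Big(\sum_{|\om|=\ell}|\hat f_\om|^2\Big)^{1/2\ell}.
\]
For $r\in(0,+\infty]$, let $\Odr$ be the ring of all $f$ with $R_f\ge r$. Its elements converge at every tuple of square matrices of row norm less than $r$, and $r=+\infty$ gives the entire NC functions.

A ring is a \emph{semi-free ideal ring}, or \emph{semifir}, if its finitely generated right ideals are free modules of unique rank. By the work of P. M. Cohn \cite{Cohn}, such a ring has a universal skew field of fractions. Both $\fp$ and $\fps$ are semifirs. So are the classical ring of entire functions, by Helmer \cite{Helmer}, and the ring of uniformly analytic NC germs at the origin, by Klep, Vinnikov and Vol\v{c}i\v{c} \cite{KVV}. Our purpose is to give a simpler proof of the following result of Augat, Martin and Shamovich \cite[Theorem 4.3]{AMS}, on which the theory of NC meromorphic functions in \cite{AMS,AMST} is built.

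\begin{thm*}[Theorem \ref{thm:main}]
For every $d\in\N$ and every $r\in(0,+\infty]$, the ring $\Odr$ is a semifir.
\end{thm*}

The proof in \cite{AMS} trivializes a relation by an invertible matrix on each smaller ball and then passes to a limit of invertible matrices. Its first half uses Popescu's corona theorem, the Davidson--Pitts commutant theorem, the structure of idempotents over the free Hardy algebra \cite{JMS}, and the behaviour of the wandering dimensions of ranges and kernels as the radius varies. Its second half requires an approximation theorem for invertible matrices and a limiting procedure that preserves both invertibility and a block triangular form.

We take the limit of \emph{idempotents} instead. The idempotents with a given range form an affine space, so they can be approximated by truncating power series, and there is no invertibility to preserve. An invertible matrix is needed only once, at the end, and it is given by an explicit recursion. For the local step, a Neumann series replaces the corona theorem. None of the tools listed in the previous paragraph is then required.

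Several ideas are borrowed. From \cite{AMS} we keep the plan of applying an inner--outer factorization, shrinking the radius, and waiting for a rank to stabilize. Lemma \ref{lem:beurling} is the finitely generated case of the NC Beurling theorem of Popescu \cite{Pop-char} and Davidson--Pitts \cite{DP}. The passage to the limit is Mittag-Leffler's method, which Arens \cite{Arens} used for inverse limits of rings. The differential equation in Lemma \ref{lem:constant} is that of Kato's transformation function \cite[Chapter II, \S4.2]{Kato}. We prove everything that we use.

\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up two norms and proves the Beurling lemma. Section \ref{sec:main} proves the theorem in three lemmas and then recovers the closedness of finitely generated right ideals \cite[Theorem 4.5]{AMS}. Section \ref{sec:outlook} comments on other balls.

\section{Preliminaries}\label{sec:prelim}

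\subsection{Free power series}
All matrices below have entries in $\fps$, and all products are formal, so identities between matrices do not depend on a radius. Given a matrix $X=\sum_\om\hat X_\om\fz^\om$, write $X(0)$ for its constant term and $X_{[\ell]}$ for its homogeneous part of degree $\ell$. Using the Hilbert--Schmidt norm on the coefficients, set
\[
\hn{X}:=\Big(\sum_\om\|\hat X_\om\|_{\mathrm{HS}}^2\Big)^{1/2},
\qquad
\|X\|_s:=\sum_{\ell\ge0}s^\ell\,\hn{X_{[\ell]}}\quad(0<s<\infty).
\]
A word has at most one suffix of a given length, so $\hn{XY}\le\hn X\hn Y$ whenever $Y$ is homogeneous. Summing over homogeneous parts gives, for all $X$ and $Y$ of compatible sizes,
\begin{equation}\label{eq:product}
\|XY\|_s\le\|X\|_s\|Y\|_s,\qquad \hn{XY}\le\hn X\,\|Y\|_1 .
\end{equation}
The Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{eq:compare}
\sqrt{1-s^2}\,\|X\|_s\le\hn X\le\|X\|_1\qquad(0<s<1).
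\end{equation}
Thus $\sA(s):=\{f\in\fps : \|f\|_s<\infty\}$ is a Banach algebra in which the polynomials are dense. These algebras decrease as $s$ increases, and by the root test
\[
\Odr=\bigcap_{0<s<r}\sA(s).
\]

\subsection{The full Fock space}
The full Fock space is the Hilbert space $\hardy:=\{f\in\fps:\hn f<\infty\}$. Right multiplications by $\fz_1,\dots,\fz_d$ are isometries of $\hardy$ with mutually orthogonal ranges.

\begin{lem}\label{lem:beurling}
Let $0\ne F\in(\hardy)^{1\times n}$, and let $M$ be the closure of $\{Fp: p\in\fp^n\}$ in $\hardy$. There is a finite row $V\in(\hardy)^{1\times k}$ such that $h\mapsto Vh$ is an isometry of $(\hardy)^k$ onto $M$.
\end{lem}

\begin{proof}
The orthogonal sum $M':=M\fz_1\oplus\dots\oplus M\fz_d$ is a closed subspace of $M$, and it contains $Fp-Fp(0)$ for every $p\in\fp^n$. Hence $W:=M\ominus M'$ is spanned by the projections of the $n$ entries of $F$. Let $V=(v_1,\dots,v_k)$ be an orthonormal basis of $W$. Iterating $M=W\oplus M'$ gives
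\[
M=\bigoplus_{|\om|<\ell}W\fz^\om\ \oplus\ \bigoplus_{|\om|=\ell}M\fz^\om\qquad(\ell\ge1).
\]
An element of $M$ orthogonal to every $W\fz^\om$ therefore has no terms of degree less than $\ell$, for any $\ell$, and so it is zero. Thus the vectors $v_i\fz^\om$ form an orthonormal basis of $M$. The unitary $(\hardy)^k\to M$ sending $e_i\fz^\om$ to $v_i\fz^\om$ is $h\mapsto Vh$, because each coefficient of $Vh$ involves only finitely many coefficients of $h$.
\end{proof}

\section{Finitely generated ideals in rings of analytic NC functions}\label{sec:main}

Fix $r\in(0,+\infty]$. A finitely generated right ideal has the form $F\,\Odr^n$ for a row $F\in\Odr^{1\times n}$. We will show that the module of relations $\{g\in\Odr^n:Fg=0\}$ is the range of an idempotent matrix, and that every idempotent matrix over $\Odr$ is similar to a constant one. We begin with a local version of the first claim.

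\begin{lem}\label{lem:local}
Let $0<s<t<\infty$ and $F\in\sA(t)^{1\times n}$. There are an idempotent $E\in\sA(s)^{n\times n}$ and a constant $c$ such that
\[
FE=0\qquad\text{and}\qquad\|g-Eg\|_s\le c\,\|Fg\|_t\quad\text{for all }g\in\sA(t)^n.
\]
In particular, $Eg=g$ whenever $g\in\sA(t)^n$ and $Fg=0$.
\end{lem}

\begin{proof}
If $F=0$, take $E=I$. Otherwise, rescale the variables so that $t=1$, and let $M$ and $V$ be as in Lemma \ref{lem:beurling}. The entries of $F$ lie in $M$, so $F=VT$ for some $T\in(\hardy)^{k\times n}$. The entries of $V$ also lie in $M$, so there is a polynomial matrix $P\in\fp^{n\times k}$ with $\hn{FP-V}<\sqrt{1-s^2}$. Since $V$ acts isometrically on each column,
\[
\hn{TP-I}=\hn{V(TP-I)}=\hn{FP-V}<\sqrt{1-s^2}.
\]
By \eqref{eq:compare}, $T$ has entries in $\sA(s)$ and $\|TP-I\|_s<1$. Hence $TP$ is invertible over $\sA(s)$ by the Neumann series. Set
\[
Q:=P(TP)^{-1},\qquad E:=I-QT .
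\]
As $TQ=I$, we have $TE=0$, and so $E^2=E$ and $FE=VTE=0$. If $g\in\sA(1)^n$, then $Tg\in(\hardy)^k$ by \eqref{eq:product}, and therefore $\hn{Tg}=\hn{VTg}=\hn{Fg}\le\|Fg\|_1$. Since $g-Eg=QTg$, the estimate holds with $c=\|Q\|_s/\sqrt{1-s^2}$.
\end{proof}

\begin{lem}\label{lem:global}
For every $F\in\Odr^{1\times n}$ there is an idempotent $E\in\Odr^{n\times n}$ such that, for $g\in\Odr^n$, we have $Fg=0$ if and only if $Eg=g$.
\end{lem}

\begin{proof}
Choose radii $0<t_1<t_2<\cdots$ tending to $r$. Let $E_m\in\sA(t_m)^{n\times n}$ be the idempotent given by Lemma \ref{lem:local} for $s=t_m$ and $t=t_{m+1}$.

We first show that the $E_m$ eventually have the same range. The columns of $E_{m+1}$ lie in $\sA(t_{m+1})^n$ and are annihilated by $F$, so
\begin{equation}\label{eq:nested}
E_mE_{m+1}=E_{m+1}.
\end{equation}
The ranges of the complex matrices $E_m(0)$ thus form a decreasing chain of subspaces of $\C^n$. After discarding finitely many radii, we may assume that they all coincide. Then $N:=(I-E_{m+1})E_m$ has zero constant term. By \eqref{eq:nested}, $E_mN=N$, and so $N^2=(I-E_{m+1})N=N$. Hence $N=N^j$ has no terms of degree less than $j$, for any $j$. This means that $N=0$, that is, $E_{m+1}E_m=E_m$. Together with \eqref{eq:nested}, this shows that
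\[
\sN:=E_m\,\fps^n
\]
does not depend on $m$.

Call an $n\times n$ matrix $X$ a \emph{projection onto $\sN$} if its columns lie in $\sN$ and it fixes every element of $\sN$. Such a matrix is idempotent. The condition is equivalent to $E_1X=X$ and $XE_1=E_1$, so it passes to coefficientwise limits. Each $E_m$ is a projection onto $\sN$, and we now correct these projections so that they converge.

Put $\wt E_1:=E_1$. Given a projection $\wt E_m\in\sA(t_m)^{n\times n}$ onto $\sN$, let
\[
\wt E_{m+1}:=E_{m+1}+E_{m+1}P_m(I-E_{m+1}),
\]
where $P_m$ is a polynomial matrix to be chosen. Whatever the choice, $\wt E_{m+1}$ is a projection onto $\sN$ with entries in $\sA(t_{m+1})$. Since $E_{m+1}\wt E_m(I-E_{m+1})=\wt E_m-E_{m+1}$, we have
\[
\wt E_{m+1}-\wt E_m=E_{m+1}\,(P_m-\wt E_m)\,(I-E_{m+1}).
\]
Taking for $P_m$ a long enough partial sum of $\wt E_m$ makes $\|\wt E_{m+1}-\wt E_m\|_{t_m}\le2^{-m}$.

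For each $j$, the sequence $(\wt E_m)_{m\ge j}$ is now Cauchy in $\sA(t_j)^{n\times n}$. Its coefficientwise limit $E$ is therefore a projection onto $\sN$ with entries in $\bigcap_j\sA(t_j)=\Odr$. We have $FE=FE_1E=0$, so $Eg=g$ implies $Fg=0$. Conversely, if $g\in\Odr^n$ and $Fg=0$, then $g=E_1g\in\sN$ by Lemma \ref{lem:local}, and so $Eg=g$.
\end{proof}

\begin{lem}\label{lem:constant}
If $E\in\Odr^{n\times n}$ is idempotent, then $ES=SE(0)$ for some $S\in\GL_n(\Odr)$.
\end{lem}

\begin{proof}
Write $X':=\sum_\ell\ell X_{[\ell]}$. The map $X\mapsto X'$ obeys the Leibniz rule and preserves radii of convergence. From $E^2=E$ we get $E'=E'E+EE'$, and hence $EE'E=0$. It follows that $C:=E'E-EE'\in\Odr^{n\times n}$ satisfies
\[
CE-EC=E',\qquad C(0)=0.
\]
The equation $X'=CX$ is the recursion
\begin{equation}\label{eq:recursion}
\ell X_{[\ell]}=\sum_{j=1}^{\ell}C_{[j]}X_{[\ell-j]}\qquad(\ell\ge1),
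\end{equation}
so it has exactly one formal solution with any given constant term. Let $S$ be the solution with $S(0)=I$. Then $(ES)'=(E'+EC)S=C(ES)$. Thus $ES$ and $SE(0)$ are solutions with the same constant term, and so $ES=SE(0)$.

To prove convergence, fix $0<s<r$ and put $a_\ell:=s^\ell\hn{S_{[\ell]}}$. By \eqref{eq:recursion},
\[
a_\ell\le\frac{\|C\|_s}{\ell}\,\max_{i<\ell}a_i .
\]
The factor $\|C\|_s/\ell$ is eventually at most $1$, so the sequence $(a_\ell)$ is bounded. As $s<r$ was arbitrary, $S$ has entries in $\Odr$. Finally, $S$ has a formal inverse because $S(0)=I$, and this inverse satisfies $(S^{-1})'=-S^{-1}S'S^{-1}=-S^{-1}C$. The same estimate shows that $S^{-1}$ has entries in $\Odr$.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\in\N$ and $r\in(0,+\infty]$. For every $F\in\Odr^{1\times n}$ there are $S\in\GL_n(\Odr)$ and $0\le k\le n$ such that
\[
FS=(\tilde f_1,\dots,\tilde f_k,0,\dots,0),
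\]
where $\tilde f_1,\dots,\tilde f_k$ are right linearly independent over $\Odr$. Consequently, $\Odr$ is a semifir.
\end{thm}

\begin{proof}
Take $E$ from Lemma \ref{lem:global} and $S$ from Lemma \ref{lem:constant}. The complex idempotent $E(0)$ is diagonalizable. After multiplying $S$ on the right by a constant invertible matrix, we may therefore assume that $S^{-1}ES=0_k\oplus I_{n-k}$. For $x\in\Odr^n$ we then have
\[
FSx=0\iff ESx=Sx\iff x_1=\dots=x_k=0 .
\]
This says that the last $n-k$ entries of $FS$ vanish and that the first $k$ are right linearly independent. Those $k$ entries form a basis of the right ideal $F\,\Odr^n=FS\,\Odr^n$, so every finitely generated right ideal is free. The rank is unique because $f\mapsto f(0)$ is a unital homomorphism onto the field $\C$.
\end{proof}

The matrix $S$ trivializes all relations $Fg=0$ at once, since the first $k$ entries of $S^{-1}g$ vanish. The corresponding statements for left ideals follow by reversing words, which is an anti-automorphism of $\Odr$.

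The estimate in Lemma \ref{lem:local} also gives closedness. Equip $\Odr$ with the Fr\'echet topology of the norms $\|\cdot\|_s$, $0<s<r$. This is the topology of uniform convergence on smaller row-balls, since the supremum norm of $f$ on the row-ball of radius $s$ lies between $\sup_\ell s^\ell\hn{f_{[\ell]}}$ and $\|f\|_s$.

\begin{cor}\label{cor:closed}
Every finitely generated right ideal of $\Odr$ is closed.
\end{cor}

\begin{proof}
Keep the notation from the proof of Lemma \ref{lem:global}. Since $(I-E)E_m=0$, Lemma \ref{lem:local} gives constants $c_m$ such that
\[
\|(I-E)g\|_{t_m}=\|(I-E)(g-E_mg)\|_{t_m}\le c_m\|Fg\|_{t_{m+1}}\qquad(g\in\Odr^n).
\]
Suppose that $Fg_j\to h$ in $\Odr$. Then the sequence $(I-E)g_j$ is Cauchy in every norm, so it has a limit $g\in\Odr^n$. As $FE=0$, we obtain $Fg=\lim_jFg_j=h$.
\end{proof}

\section{Outlook}\label{sec:outlook}

It is asked in \cite[Section 7]{AMS} whether the semifir property holds on the balls of other operator space structures on $\C^d$. For such a structure, replace $\hn{X_{[\ell]}}$ in the definition of $\|X\|_s$ by the supremum norm of $X_{[\ell]}$ on the unit ball. These norms are still submultiplicative, and the proofs of Lemma \ref{lem:global}, Lemma \ref{lem:constant} and Theorem \ref{thm:main} use the Hilbert space structure only through Lemma \ref{lem:local}. A positive answer would thus follow from a positive answer to the following local question, which we leave open.

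\begin{quest}
Does Lemma \ref{lem:local} hold for every operator space structure on $\C^d$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{Arens}
R. Arens, \emph{Dense inverse limit rings}, Michigan Math. J. \textbf{5} (1958), 169--182.

\bibitem{AMS}
M. L. Augat, R. T. W. Martin and E. Shamovich, \emph{Rings of non-commutative functions and their fields of fractions}, arXiv:2509.21270 (2025).

\bibitem{AMST}
M. L. Augat, R. T. W. Martin, E. Shamovich and M. Tornes, \emph{Skew fields of non-commutative meromorphic functions affiliated to finite operator algebras}, arXiv:2610.21004 (2026).

\bibitem{Cohn}
P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{DP}
K. R. Davidson and D. R. Pitts, \emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras}, Proc. London Math. Soc. \textbf{78} (1999), 401--430.

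\bibitem{Helmer}
O. Helmer, \emph{Divisibility properties of integral functions}, Duke Math. J. \textbf{6} (1940), 345--356.

\bibitem{JMS}
M. T. Jury, R. T. W. Martin and E. Shamovich, \emph{Blaschke--singular--outer factorization of free non-commutative analytic functions}, Adv. Math. \textbf{384} (2021), 107720.

\bibitem{Kato}
T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KVV}
I. Klep, V. Vinnikov and J. Vol\v{c}i\v{c}, \emph{Local theory of free noncommutative functions: germs, meromorphic functions and Hermite interpolation}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5587--5625.

\bibitem{Pop-char}
G. Popescu, \emph{Characteristic functions for infinite sequences of noncommuting operators}, J. Operator Theory \textbf{22} (1989), 51--71.

\bibitem{Pop-holo}
G. Popescu, \emph{Free holomorphic functions on the unit ball of $B(\mathcal H)^n$}, J. Funct. Anal. \textbf{241} (2006), 268--333.

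\bibitem{Taylor}
J. L. Taylor, \emph{Functions of several noncommuting variables}, Bull. Amer. Math. Soc. \textbf{79} (1973), 1--34.

\end{thebibliography}

\end{document}
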